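\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rrk}{\overline{\mathrm{rk}}}

\title{On the inertia of echelon subgroups in free groups:\\ a short counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inertia of a subgroup $H$ of a free group $F$ means that no subgroup $G<F$ meets $H$ in a subgroup of rank larger than $\rk(G)$.
Rosenmann proved that echelon subgroups, and images of 1-generator endomorphisms, have this property.
We give a short proof of both statements at once.
It rests on one observation about a family of paths that read the same reduced word: if each vertex is given the edge that follows its earliest position on the paths, then no edge is given twice.
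The only tool needed is the correspondence between subgroups and coset graphs.
\end{abstract}

\section{Introduction}
\label{sec1}
Two finitely generated subgroups of a free group have a finitely generated intersection, by a theorem of Howson~\cite{H54}.
The sharp general bound on its rank was conjectured by Hanna Neumann~\cite{HN56} and established by Friedman~\cite{F15} and by Mineyev~\cite{M12} (see also Dicks~\cite{D11}).
For some subgroups a much better bound holds.
Following Dicks and Ventura~\cite{DV96}, we say that $H<F$ is \emph{inert} in the free group $F$ when
\[
\rk(H\cap G)\le \rk(G)\qquad\text{for all } G<F .
\]
Rosenmann~\cite{R13} defined echelon subgroups and 1-generator endomorphisms, and proved that the former, and the images of the latter, are inert.

We know of three proofs of this theorem.
The original one treats first an endomorphism that moves a single generator $x_n$ to a word $x$, and reaches echelon subgroups through a chain of such endomorphisms.
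After $x$ is normalized, a count of degrees settles the case where $x$ is cyclically reduced.
The other case takes an edge-by-edge surgery on a core graph, with separate arguments for cycles, bridges and hairs.
A second proof is due to Abdenbi~\cite{A22}.
It covers a larger class of subgroups and draws on the Mineyev--Dicks proof of the Hanna Neumann Conjecture, which is built on orderings of free groups.
A third comes from Jaikin-Zapirain~\cite{J24}, who showed by means of $L^2$-Betti numbers that every finitely generated compressed subgroup is inert (\emph{compressed} means not contained in a subgroup of smaller rank).
That echelon subgroups are compressed is checked directly in~\cite{R13}.

The proof given here is a direct count of vertices and edges.
It uses no ordering of the group, no foldings or cores, and no chain of endomorphisms, and it makes no distinction between words that are cyclically reduced and words that are not.
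Section~\ref{sec2} contains the count (Lemma~\ref{lem:count}).
In Section~\ref{sec3} we apply it once for each generator of the subgroup and obtain the theorem (Theorem~\ref{th:main}).
The proof is complete at that point.
Section~\ref{sec4} shows that the same count gives the known stronger inequality for intersections with conjugates, and Section~\ref{sec5} lists two questions.

We work with coset graphs, in the tradition of Imrich~\cite{I77} and Stallings~\cite{S83}.
Two further ideas come from Rosenmann's proof.
One is to charge an edge labelled $x$ to the first $x_n$-edge of the path that spells $x$.
The other is to use the fact that $x$ is reduced to keep two such paths from running into each other.
What we add, and have not found elsewhere, is the rule of the earliest position, which finds an edge for every intermediate vertex as well and so replaces the surgery.

\section{Paths that read the same word}
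\label{sec2}
Let $F$ be free on a set $X$.
A \emph{letter} is an element of $X^{\pm1}$, and elements of $F$ are identified with reduced words.
A word \emph{involves} $t\in X$ if it contains $t$ or $t^{-1}$.

For $G<F$, the \emph{Schreier coset graph} $\Gamma_F(G)$ has the right cosets of $G$ as its vertices.
For each vertex $v$ and each $x\in X$ it has one edge from $v$ to $vx$, labelled $x$.
An edge may also be crossed backwards, reading $x^{-1}$, but it is always counted only once.
For each vertex $v$ and word $w$ there is a unique path from $v$ that reads $w$.
We call it the \emph{$w$-path} from $v$; it ends at $vw$.

We use the following standard facts (see~\cite{S83}).
The fundamental group of a connected graph is free, and its rank is the first Betti number $b_1$, the number of edges outside a spanning tree.
The fundamental group of a connected subgraph is a free factor, and passing to a subgraph never increases $b_1$.
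Reading labels identifies $\pi_1(\Gamma_F(G),G)$ with $G$, so that $b_1(\Gamma_F(G))=\rk(G)$.
For a finite graph $D$ we write $\chi(D)=|V(D)|-|E(D)|$, which equals $1-b_1(D)$ when $D$ is connected.

\begin{lemma}
\label{lem:count}
Let $D$ be a finite subgraph of $\Gamma_F(G)$, and let $w$ be a reduced word that involves a generator $t$ labelling no edge of $D$.
Let $P$ be a set of vertices with $P\cup Pw\subseteq V(D)$, and let $D'$ be the union of $D$ and the $w$-paths from the vertices of $P$.
Then
\[
\chi(D')\le\chi(D)-|P| .
\]
\end{lemma}

\begin{proof}
We may assume that $w$ begins with $t^{\pm1}$.
Indeed, let $w_0$ be the part of $w$ before its first letter $t^{\pm1}$, and write $w=w_0w_1$.
Add to $D$ the $w_0$-paths from $P$, one edge at a time.
This creates no $t$-edge, and it does not increase $\chi$, since each new edge brings at most one new vertex.
Now replace $P$ by $Pw_0$, which has the same size, and $w$ by $w_1$.

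Write $w=a_0a_1\cdots a_{m-1}$ in letters, and let $N=V(D')-V(D)$.
We have to find $|P|+|N|$ edges of $D'$ outside $D$.
For $u\in P\cup N$, let $i(u)$ be the \emph{least} $i\ge0$ such that one of the $w$-paths from $P$ is at $u$ after $i$ steps.
Then $i(u)<m$, because $i(u)=0$ on $P$ and the paths do not end in $N$.
Let $e(u)$ be the edge that such a path crosses next, namely the edge by which one leaves $u$ reading $a_{i(u)}$.

The edge $e(u)$ is in $D'$ but not in $D$: if $u\in P$ its label is $t$, and if $u\in N$ it has an end outside $D$.
It remains to see that $e$ is injective.
Suppose that $e(u)=e(v)$ with $u\ne v$.
This edge then leads from $u$ to $v$ reading $a_{i(u)}$, and from $v$ to $u$ reading $a_{i(v)}$.
Hence
\[
a_{i(v)}=a_{i(u)}^{-1},\qquad i(v)\le i(u)+1,\qquad i(u)\le i(v)+1,
\]
where the inequalities hold by the minimality of $i(v)$ and $i(u)$.
So $w$ has mutually inverse letters at equal or adjacent positions, which is impossible in a reduced word.
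\end{proof}

\begin{example}
Let $w=tat^{-1}$, let $D$ consist of a single vertex $p$, and let $P=\{p\}$.
Suppose that $u=pt$ is different from $p$ and carries an $a$-loop.
The $w$-path is at $u$ after one step and again after two.
Our rule gives the $t$-edge to $p$ and the loop to $u$.
Using the later visit to $u$ would have given the $t$-edge to both.
\end{example}

\section{Echelon subgroups}
\label{sec3}
The first two definitions are those of~\cite{R13}.
The third is a restatement, for a free group of any rank, of the description by generators given there.

\begin{defn}[Echelon subgroup]
A subgroup $H$ of a free group $F$ of rank $n$ is an \emph{echelon subgroup} if $F$ has a basis $x_1,\ldots,x_n$ for which the subgroups $F_i=\langle x_1,\ldots,x_i\rangle$, with $F_0=1$, satisfy
\[
\rk(H\cap F_i)\le\rk(H\cap F_{i-1})+1,\qquad i=1,\ldots,n .
\]
\end{defn}

\begin{defn}[1-generator endomorphism]
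A \emph{1-generator endomorphism} of a free group is an endomorphism that moves at most one element of some basis.
\end{defn}

\begin{defn}[Echelon set]
Let $F$ be free on $X$.
A linearly ordered set $Y\subseteq F$ is an \emph{echelon set} if every word in $Y$ involves an element of $X$ that no earlier word involves.
\end{defn}

\begin{lemma}
\label{lem:gens}
Echelon subgroups and images of 1-generator endomorphisms are generated by echelon sets, with respect to the bases in their definitions.
\end{lemma}

\begin{proof}
Let $H$ be an echelon subgroup and put $H_i=H\cap F_i$.
The graph $\Gamma_{F_{i-1}}(H_{i-1})$ is a connected subgraph of $\Gamma_{F_i}(H_i)$, so $H_{i-1}$ is a free factor of $H_i$.
The ranks are finite and differ by at most one.
Hence either $H_i=H_{i-1}$, or $H_i=\langle H_{i-1},y_i\rangle$ for some $y_i\in F_i-F_{i-1}$.
The word $y_i$ involves $x_i$ and no later generator, so these words form an echelon set that generates $H$.

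Next, let an endomorphism fix $X-\{t\}$ pointwise and send $t$ to $w$.
Order $X-\{t\}$ in any way, and append $w$ if it involves $t$.
The result is an echelon set that generates the image.
\end{proof}

\begin{theorem}[Rosenmann~\cite{R13}]
\label{th:main}
A subgroup $H$ of a free group $F$ that is generated by an echelon set is inert in $F$.
In particular, echelon subgroups and images of 1-generator endomorphisms are inert.
\end{theorem}

\begin{proof}
Let $Y$ be an echelon set generating $H$, and let $G<F$.
If $\rk(G)$ is infinite then $\rk(H\cap G)\le|G|=\rk(G)$, so assume that it is finite.

Let $\Delta$ be the graph whose vertices are the cosets $Gh$, $h\in H$, with an edge from $v$ to $vy$, labelled $y$, for each vertex $v$ and each $y\in Y$.
A word in $Y^{\pm1}$ labels a closed path at the vertex $G$ exactly when its value lies in $G$.
So $\pi_1(\Delta,G)$ maps onto $H\cap G$, and $\rk(H\cap G)\le b_1(\Delta)$.
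Finitely many cycles always lie in a finite connected subgraph, so it is enough to prove that $b_1(C)\le\rk(G)$ for every finite connected subgraph $C$ of $\Delta$.

Let $y_1,\ldots,y_r$ be the labels that occur in $C$, in increasing order, and let $P_j$ be the set of initial vertices of the $y_j$-edges of $C$.
We spell out the edges of $C$ in $\Gamma_F(G)$, one label at a time.
Let $D_0$ be the subgraph of $\Gamma_F(G)$ with vertex set $V(C)$ and no edges, and let $D_j$ be the union of $D_{j-1}$ and the $y_j$-paths from $P_j$.
These paths begin and end in $V(C)$.
Since $Y$ is an echelon set, $y_j$ involves a generator that labels no edge of $D_{j-1}$.
Lemma~\ref{lem:count} gives $\chi(D_j)\le\chi(D_{j-1})-|P_j|$, and summing over $j$ we get
\begin{equation}
\label{eq:chi}
\chi(D_r)\le |V(C)|-\sum_{j=1}^r|P_j|=\chi(C).
\end{equation}
The graph $D_r$ is connected because $C$ is.
Therefore
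\[
b_1(C)\le b_1(D_r)\le b_1(\Gamma_F(G))=\rk(G).
\]
The last assertion of the theorem follows from Lemma~\ref{lem:gens}.
\end{proof}

\section{Example: intersections with conjugates}
\label{sec4}
Put $\rrk(G)=\max\{\rk(G)-1,0\}$.
The inequality below is called \emph{strong inertia}, a notion due to Ivanov~\cite{I18}.
For echelon subgroups it is known: Linton~\cite[Section~2]{L22} showed how to derive it from Rosenmann's theorem by enlarging the free group, and it also follows from~\cite{J24}.
Here it comes from the fact that the proof of~\eqref{eq:chi} does not use the connectedness of $C$.

\begin{proposition}
Let $H<F$ be generated by an echelon set, and let $G<F$ be finitely generated.
Then
\[
\sum_{GfH\in G\backslash F/H}\rrk(H\cap f^{-1}Gf)\le\rrk(G).
\]
\end{proposition}

\begin{proof}
Define $\Delta$ as before, but with all the right cosets of $G$ as vertices.
Its components correspond to the double cosets $GfH$, and $\pi_1(\Delta,Gf)$ maps onto $H\cap f^{-1}Gf$.
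This intersection has finite rank by Theorem~\ref{th:main}.

Take any $s\ge1$ non-zero terms of the sum, and let $n_1,\ldots,n_s$ be the ranks of the intersections concerned.
In the corresponding components choose finite connected subgraphs $C_k$ with $b_1(C_k)\ge n_k$, and let $C$ be their union.
The construction leading to~\eqref{eq:chi} gives a non-empty finite subgraph $D$ of $\Gamma_F(G)$ with $\chi(D)\le\chi(C)$.
Hence
\[
\sum_{k=1}^s(n_k-1)\le-\chi(C)\le-\chi(D)\le b_1(D)-1\le\rk(G)-1 .
\]
Every finite partial sum is thus at most $\rrk(G)$.
\end{proof}

\section{Open problems}
\label{sec5}
The theorems of Abdenbi and of Jaikin-Zapirain apply to more subgroups than Theorem~\ref{th:main}, and we have not reproved them in that generality.
This leaves two questions about the method.
\begin{itemize}
\item Can Lemma~\ref{lem:count} be adapted to all the generalized echelon subgroups of~\cite{A22}?
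\item Can the inertia of finitely generated compressed subgroups be proved by a count of vertices and edges?
A new idea seems to be needed, since our count depends on each word involving a generator that has not yet been used.
\end{itemize}

\end{document}
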